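\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,enumerate,tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}
\newcommand{\F}{\mathcal{F}}

\title{Characterization of 4-Wheel-free Circular-arc Graphs\\
and of Helly Circular-arc Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cao and Krawczyk determined the minimal chordal graphs that are not circular-arc graphs. We replace chordality by a much weaker hypothesis, which holds in particular for every graph with no induced 4-wheel. The forbidden induced subgraphs are then eighteen graphs on at most ten vertices and two infinite families. The same argument gives all minimal forbidden induced subgraphs of Helly circular-arc graphs, with no hypothesis on the graph, a problem left open by Safe and by Cao and Krawczyk. We arrange on a circle those maximal cliques that contain no core of an obstacle, and then extend the arcs to recover the remaining edges. This also yields a short new proof that the chordal list is complete.
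\end{abstract}

\section{Introduction}

Our graphs are finite and have no loops or parallel edges. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of a vertex~$v$, and say that $x$ \emph{misses} $v$ if $x\notin N[v]$. A graph \emph{contains} $H$ if it has an induced subgraph isomorphic to~$H$, and is \emph{$H$-free} otherwise. Adding an isolated vertex to $H$ gives~$H^\star$. A \emph{hole} is an induced cycle $C_k$ with $k\ge4$, and graphs without holes are \emph{chordal}. The \emph{$k$-wheel} $W_k$ consists of a $C_k$, its \emph{rim}, and a \emph{hub} adjacent to the whole rim. Indices of cyclic sequences are read modulo their length.

A \emph{circular-arc model} of a graph assigns to each vertex $v$ a closed arc $A(v)$ of a circle, so that adjacency coincides with intersection. The model is \emph{Helly} if the arcs of each clique have a common point. Graphs with such models are \emph{circular-arc graphs} and \emph{Helly circular-arc graphs}, respectively. Both classes include the interval graphs, whose minimal forbidden induced subgraphs were found by Lekkerkerker and Boland~\cite{LB}. The corresponding question for circular-arc graphs dates from the 1960s~\cite{Klee}.

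That question has been answered inside several classes. Trotter and Moore~\cite{TM} treated complements of bipartite graphs, and Bonomo et al.~\cite{BDGS} treated, among others, diamond-free graphs and claw-free chordal graphs. After work on chordal graphs of independence number at most four~\cite{FHS1} and on split graphs~\cite{CDK}, Cao and Krawczyk~\cite{CK3} settled all chordal graphs. In~\cite{CK2} they also announce a companion paper on $C_4$-free graphs, of which we know no public version.

For Helly circular-arc graphs, Joeris et al.~\cite{Joeris} introduced \emph{obstacles} and proved that a circular-arc graph is a Helly circular-arc graph exactly when it contains none. Safe~\cite{SafeE} determined the minimal forbidden induced subgraphs that are themselves circular-arc graphs. The remaining ones were known among $\{\text{claw},W_5\}$-free graphs~\cite{SafeE} and among chordal graphs~\cite{CK3}. The general problem is stated as open in~\cite{SafeE,CK2}.

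\paragraph{Cores and tame graphs.}
A clique $K=\{v_1,\dots,v_k\}$ with $k\ge3$ is a \emph{core} if, for a suitable numbering, there are maximal cliques $Q_1,\dots,Q_k$ with
\[
K\setminus Q_i=\{v_i,v_{i+1}\}\qquad(i=1,\dots,k).
\]
We call these cliques a \emph{frame} of~$K$. By maximality, $Q_i$ has a subset $X_i$ that is either one vertex missing both $v_i$ and $v_{i+1}$, or an edge whose ends miss one of them each. The graphs induced by $K\cup X_1\cup\dots\cup X_k$ are the obstacles of~\cite{Joeris}. An obstacle is \emph{essential}~\cite{SafeE} if it can be so presented that every edge with both ends outside $K$ either is some $X_i$ or joins two vertices whose neighborhoods in $K$ are nested. The simplest example is $\overline{S_k}$, in which $X_i=\{w_i\}$ for all $i$ and the $w_i$ are pairwise nonadjacent. The graph $\overline{S_3}$ is the \emph{net}, and its complement is the \emph{sun}. Adding to $\overline{S_k}$ a vertex with neighborhood $K$ gives~$\overline{S_k^+}$.

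We call a graph \emph{tame} if no vertex of a core is the hub of an induced~$W_4$. All $W_4$-free graphs are tame, and hence so are all chordal, all $C_4$-free, and all diamond-free graphs. Graphs that contain no obstacle are tame as well.

\paragraph{The necklaces.}
Take a cycle $v_1\cdots v_k$ with $k\ge3$, and declare each vertex \emph{short} or \emph{long}. We require at least one short vertex, and exactly one when $k=3$. A \emph{necklace} is any graph obtained as follows.
\begin{enumerate}
\item Cut the cycle at each long vertex $v_i$. That is, replace $v_i$ by two nonadjacent vertices $p_i$ and $q_i$, where $p_i$ inherits the edge toward position $i-1$ and $q_i$ the edge toward position $i+1$.
\item Contract any subset of the edges of the form $q_ip_{i+1}$, and add an isolated vertex~$s$.
\item Put back the long vertices, making each $v_i$ adjacent to all other vertices except $p_i$ and~$q_i$.
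\end{enumerate}
Without long vertices we get $C_k^\star$. If there is a long vertex and all edges $q_ip_{i+1}$ are contracted, we get exactly the $\otimes$ graphs of~\cite{CK3}. Two of these will occur often: sun$^\star$, where $k=3$, and $\otimes(1,3)$, where $k=4$ and one vertex is long. The latter consists of a path on five vertices, a vertex adjacent to its three inner vertices, and a pendant neighbor of that vertex. Each uncontracted edge $q_ip_{i+1}$ forms a $C_4$ with $v_i$ and~$v_{i+1}$.

\paragraph{The small graphs.}
Let $\theta(a,b,c)$ consist of two vertices joined by three internally disjoint paths of lengths $a,b,c$. Thus $\theta(2,2,2)=K_{2,3}$, and $\theta(1,3,3)$ is the domino. Let $\Pi(a,b,c)$ consist of a triangle and a further vertex joined to its three corners by internally disjoint paths of lengths $a,b,c$. For $k=4,5$, obtain $W_k''$ from $W_k$ by attaching a pendant vertex to each of two nonadjacent rim vertices.

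For $0\le r\le3$, the graph $Y_r$ has vertices $m$, $\ell_1,\ell_2,\ell_3$, $x_1,x_2,x_3$, and $y_1,\dots,y_r$, and the following edges. The vertex $m$ is adjacent to all $\ell_i$ and all~$y_i$. For $i>r$, there is an edge $\ell_ix_i$. For $i\le r$, the vertex $\ell_i$ is adjacent to all other vertices except $x_i$ and~$y_i$. So $Y_0$ is the long claw and $Y_1$ is whipping top$^\star$. Adding the edges $x_1x_3$ and $x_2x_3$ to $Y_2$ gives~$Y_2'$. Put
\[
\F_1=\{K_{2,3},\ \theta(2,2,3),\ \theta(2,3,3),\ \theta(1,3,3),\ \Pi(1,2,2),\ \overline{C_6},\ W_4'',\ W_5'',\ Y_0,\ Y_1,\ Y_2,\ Y_2',\ Y_3\}.
\]
Let $\F_2$ consist of the following five graphs, each of which contains $\overline{S_3}$ or~$\overline{S_4}$:
\begin{itemize}
\item net$^\star$ and $\Pi(2,2,2)$;
\item the \emph{extended net}, a net with one pendant edge subdivided;
\item the \emph{sun with a handle}, a sun together with a vertex whose two neighbors are a degree-two vertex of the sun and the degree-four vertex that it misses;
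\item the graph $\overline{S_4}{}'$, which is $\overline{S_4}$ together with a vertex whose neighborhood is $\{v_1,v_3\}$.
\end{itemize}

\begin{figure}[ht]
\centering\small
\begin{tikzpicture}[scale=.75,v/.style={circle,draw,fill=white,inner sep=1.5pt}]
\begin{scope}
\draw (30:1)--(90:1)--(150:1)--(210:1)--(270:1)--(330:1)--cycle (90:1)--(270:1);
\foreach \a in {30,90,150,210,270,330} \node[v] at (\a:1) {};
\node[v] at (0,0) {}; \node at (0,-1.7) {$\theta(2,3,3)$};
\end{scope}
\begin{scope}[xshift=3.6cm]
\draw (0,1)--(-1,.3)--(-1,-1)--(1,-1)--(1,.3)--cycle (0,1)--(0,-.4) (-1,-1)--(0,-.4)--(1,-1);
\foreach \x/\y in {0/1,-1/.3,0/.3,1/.3,-1/-1,1/-1,0/-.4} \node[v] at (\x,\y) {};
\node at (0,-1.7) {$\Pi(2,2,2)$};
\end{scope}
\begin{scope}[xshift=7.6cm]
\foreach \a in {18,90,162,234,306} \draw (0,0)--(\a:1)--(\a+72:1);
\draw (18:1)--(18:1.6) (162:1)--(162:1.6);
\foreach \a/\r in {0/0,18/1,90/1,162/1,234/1,306/1,18/1.6,162/1.6} \node[v] at (\a:\r) {};
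\node at (0,-1.7) {$W_5''$};
\end{scope}
\begin{scope}[xshift=12cm]
\draw (0:1)--(90:1)--(180:1)--(270:1)--cycle (-1.6,0)--(1.6,0) (0,1)--(0,-1);
\foreach \x/\y in {0/0,1/0,-1/0,0/1,0/-1,1.6/0,-1.6/0} \node[v] at (\x,\y) {};
\node at (0,-1.7) {$W_4''$};
\end{scope}
\begin{scope}[xshift=16.4cm]
\draw (0,1)--(-1.2,-1)--(1.2,-1)--cycle (-.6,0)--(.6,0)--(0,-1)--cycle (0,1)--(0,-1);
\foreach \x/\y in {0/1,-1.2/-1,1.2/-1,-.6/0,.6/0,0/-1,0/.35} \node[v] at (\x,\y) {};
\node at (0,-1.7) {sun with a handle};
\end{scope}
\end{tikzpicture}
\caption{Five of the ten nonchordal small graphs. The first three are $C_4$-free.}
\end{figure}

The following proposition is proved in the appendix.

\begin{proposition}\label{prop:minimal}
The necklaces, the graphs $\overline{S_k^+}$ with $k\ge3$, and the graphs in $\F_1\cup\F_2$ are minimal forbidden induced subgraphs of circular-arc graphs. Deleting any vertex from a necklace or from a graph in $\F_1$ leaves a Helly circular-arc graph.
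\end{proposition}

\paragraph{Our results.}
The first theorem extends the main theorem of~\cite{CK3} from chordal graphs to tame graphs.

\begin{theorem}\label{thm:main}
A tame graph, and in particular a $W_4$-free graph, is a circular-arc graph if and only if it contains no necklace, no $\overline{S_k^+}$ with $k\ge3$, and no graph in $\F_1\cup\F_2$.
\end{theorem}

The chordal graphs on this list are the $\otimes$ graphs, the graphs $\overline{S_k^+}$, and eight small ones: $Y_0,\dots,Y_3$, $Y_2'$, net$^\star$, the extended net, and $\overline{S_4}{}'$. These are precisely the graphs of~\cite{CK3}. Selecting the $C_4$-free members instead gives the case announced in~\cite{CK2}, for which we claim no priority.

\begin{corollary}
The minimal forbidden induced subgraphs of circular-arc graphs that are $C_4$-free but not chordal are $\theta(2,3,3)$, $\Pi(2,2,2)$, $W_5''$, and $C_k^\star$ with $k\ge5$.
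\end{corollary}

For Helly circular-arc graphs we need no hypothesis. Below, $+$ denotes disjoint union.

\begin{theorem}\label{thm:helly}
The minimal forbidden induced subgraphs of Helly circular-arc graphs are exactly the essential obstacles, the necklaces, the thirteen graphs in $\F_1$, and $\overline{C_5+K_2}$.
\end{theorem}

Tameness cannot be dropped from Theorem~\ref{thm:main}, as $\overline{C_5+K_2}$ shows, and the list for all circular-arc graphs remains unknown. A characterization of that class by forbidden structures of a different kind is given in~\cite{FHS2}. Theorem~\ref{thm:helly} is the counterpart, for the whole Helly class, of the characterization of normal Helly circular-arc graphs in~\cite{CGS}.

Our starting point is Gavril's description of Helly circular-arc graphs by circular orders of maximal cliques~\cite{Gavril}. We pass from forbidden submatrices of the clique matrix to forbidden induced subgraphs, as Lindzey and McConnell~\cite{LM} do for interval graphs. To reach non-Helly models, we first discard the maximal cliques that contain a core.

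\section{Maximal cliques and cores}\label{sec:pre}

Let $G$ be a graph. The \emph{trace} of a maximal clique $Q$ on a vertex set $X$ is $Q\cap X$. A maximal clique is \emph{bad} if it contains a core and \emph{good} otherwise. Each vertex $v$ \emph{owns} two \emph{sides}: its \emph{short side} $I(v)$ is the set of maximal cliques containing~$v$, and its \emph{long side} $O(v)$ is the set of all other maximal cliques. A side always comes with its owner, which we also call short or long accordingly. We use two facts without mention.
\begin{itemize}
\item The sides $I(u)$ and $I(v)$ intersect if and only if $u$ and $v$ are equal or adjacent.
\item Every $Q\in O(v)$ contains a vertex $x$ that misses $v$, and then $I(x)\subseteq O(v)$.
\end{itemize}
Exchanging $I(v)$ for $O(v)$ is the analogue, for maximal cliques, of McConnell's flipping of an arc~\cite{McConnell}, on which~\cite{CK2,CK3} are built. The \emph{pattern} of a maximal clique on a list of sides is the $0/1$ word recording which of them it belongs to. Two patterns are \emph{opposite} if they differ in every position.

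\begin{definition}[Rings and tripods]
For $k\ge3$, a \emph{$k$-ring} consists of sides $T_1,\dots,T_k$ and maximal cliques $Q_1,\dots,Q_k,Z$ such that $Q_i$ belongs to $T_i$, $T_{i+1}$, and no other of these sides, while $Z$ belongs to none. We denote the owner of $T_i$ by~$v_i$.

A \emph{tripod} consists of a vertex $m$, sides $T_1,T_2,T_3$, and, for each $i$, two maximal cliques that belong to $T_i$ and to neither other side, one containing $m$ and one not.

A ring or tripod is \emph{good} if all its specified cliques are good.
\end{definition}

A ring with only long sides is the same thing as a core, a frame, and a maximal clique $Z$ containing the core. In particular, a triangle is a core exactly when each of its three singletons is the trace of a maximal clique.

The next theorem is Safe's form~\cite{SafeC} of Tucker's theorems~\cite{Tucker71,Tucker72}, applied to the matrix with a row for each vertex and a column for each good clique. In the notation of~\cite{SafeC}, rings and tripods are the submatrices obtained from $M_I^*(k)$ and from $M_{IV}$ by complementing some rows.

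\begin{theorem}[\cite{SafeC}]\label{thm:tucker}
If $G$ has no good ring and no good tripod, then its good cliques have a circular order in which, for each vertex, those containing it are consecutive.
\end{theorem}

The following observation extends the shortcuts of~\cite{SafeE} from obstacles to rings.

\begin{proposition}\label{prop:shortcut}
Suppose that a maximal clique $P$ belongs to two nonconsecutive sides of a ring, but not to all its sides. Then a proper subfamily of the sides forms a ring with $Z$, $P$, and some of the~$Q_i$.
\end{proposition}
\begin{proof}
Take a maximal run $T_{i+1},\dots,T_{j-1}$ of sides not containing~$P$. Then $T_i,\dots,T_j$ form a ring with $Q_i,\dots,Q_{j-1},P$, and~$Z$. If this ring used all the sides, $P$ would belong only to two consecutive ones.
\end{proof}

\emph{From here through Lemma~\ref{lem:abut}, the graph $G$ is tame and contains none of the graphs listed in Theorem~\ref{thm:main}.} Thus a case is finished as soon as a listed graph is found.

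\begin{proposition}\label{prop:C4}
Two adjacent vertices $y,y'$ outside a hole $h_1h_2h_3h_4$ have a common neighbor on it.
\end{proposition}
\begin{proof}
Since $G$ is $C_4^\star$-free, both have neighbors on the hole. Suppose that these two sets of neighbors are disjoint. If $y$ is adjacent to two opposite vertices $h_1,h_3$, then $y'$ is adjacent to $h_2$, say, and $\{y,y',h_1,h_2,h_3\}$ induces $K_{2,3}$. By symmetry, each of the two sets is therefore a vertex or an edge. The six vertices then induce $\theta(1,3,3)$, $\theta(2,2,3)$, $\Pi(1,2,2)$, or~$\overline{C_6}$.
\end{proof}

\begin{proposition}\label{prop:single}
Let $C$ be a clique and $Q$ a maximal clique. If some vertex of $C\cap Q$ lies in a core, then a single vertex of $Q$ misses all of $C\setminus Q$.
\end{proposition}
\begin{proof}
Each vertex of $C\setminus Q$ is missed by a nonempty subset of~$Q$. Two incomparable such subsets would give a $C_4$, which forms a $W_4$ with any vertex of $C\cap Q$ as hub. So the subsets form a chain.
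\end{proof}

For a core $K=\{v_1,\dots,v_k\}$ with a given frame, an \emph{$i$th witness} is a vertex $w_i$ that misses $v_i$, $v_{i+1}$, and no other vertex of~$K$. One exists in each $Q_i$ by Proposition~\ref{prop:single}.

\begin{lemma}\label{lem:core}
Let $K=\{v_1,\dots,v_k\}$ be a core with frame $Q_1,\dots,Q_k$.
\begin{enumerate}[(i)]
\item However the witnesses $w_1,\dots,w_k$ are chosen, they are pairwise nonadjacent.
\item If $K\cup\{x\}$ is a clique, then $x$ lies in some~$Q_i$.
\item If $k=4$, then no maximal clique has trace $\{v_1,v_3\}$ or $\{v_2,v_4\}$ on~$K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two vertices outside $K$ whose neighborhoods in $K$ intersect and are incomparable must be nonadjacent. Otherwise they lie on the rim of a $W_4$ with hub in~$K$.

(i) This remark settles $k\ge5$, and also consecutive witnesses when $k=4$. If $k=4$ and $w_1w_3$ is an edge, then the hole $w_1v_4v_1w_3$ forms $C_4^\star$ with~$w_4$; the pair $w_2,w_4$ is symmetric. If $k=3$, then one, two, or three edges among the witnesses give $C_4^\star$, $\Pi(1,2,2)$, or~$\overline{C_6}$, respectively.

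(ii) This is clear for $x\in K$. Otherwise, if $x$ lies in no $Q_i$, then Proposition~\ref{prop:single} with $C=K\cup\{x\}$ gives witnesses that all miss~$x$. By (i), they form $\overline{S_k^+}$ with $K$ and~$x$.

(iii) By Proposition~\ref{prop:single}, such a clique contains a vertex whose neighborhood in $K$ is that trace. By the opening remark this vertex misses all witnesses, and we obtain $\overline{S_4}{}'$.
\end{proof}

\begin{lemma}\label{lem:meet}
Every maximal clique meets every core. If $K=\{v_1,\dots,v_k\}$ is an inclusion-minimal core, then every maximal clique omits at most two of its vertices, and two omitted vertices are consecutive.
\end{lemma}
\begin{proof}
It suffices to treat a minimal core~$K$. For maximal cliques that meet $K$, the second assertion follows from Proposition~\ref{prop:shortcut}. Hence a vertex with a neighbor in $K$ misses at most two vertices of $K$, and consecutive ones if two. Suppose that a maximal clique is disjoint from~$K$. Let $Y$ be a minimal subset of it such that each vertex of $K$ is missed by a vertex of~$Y$.

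If $|Y|\ge3$, take three vertices of $Y$ and, for each, a vertex of $K$ that is missed by no other vertex of~$Y$. These six vertices induce $\overline{3K_2}$, in which every vertex is the hub of a~$W_4$. This contradicts tameness.

Suppose that $Y=\{y,y'\}$. Both vertices have neighbors in $K$, and by Lemma~\ref{lem:core}(i) they are not both witnesses. So $k=3$, and we may assume that $y$ misses only $v_1$ and that $y'=w_2$. The witness $w_1$ needs a neighbor on the hole $yw_2v_1v_2$, and this can only be~$y$. Likewise $w_3$ is adjacent to~$y$. Then $K\cup\{w_1,w_2,w_3,y\}$ induces the sun with a handle, the handle being~$w_2$.

Finally let $Y=\{y\}$. If $k=3$, then according as $y$ is adjacent to zero, one, two, or three of $w_1,w_2,w_3$, we find net$^\star$, the extended net, $C_5^\star$, or $\Pi(2,2,2)$. This proves the lemma for all cores of size three.

Let $k\ge4$. If $y$ is adjacent to some $w_i$, then $\{w_i,v_{i+2},v_{i+3}\}$ is a core: its singletons are the traces of a maximal clique containing $\{y,w_i\}$, of $Q_{i+3}$, and of~$Q_{i+1}$. But $Q_{i+2}$ is disjoint from this core, which we have just excluded. So $y$ misses all witnesses. If $k\ge5$, then $\{v_1,v_3,v_4,w_1,w_2,w_4,y\}$ induces sun$^\star$. If $k=4$, then $K\cup\{w_1,w_2,w_3,y\}$ induces a necklace with long vertices $v_1,v_4$ and $s=w_2$.
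\end{proof}

\begin{corollary}\label{cor:bad}
\begin{enumerate}[(i)]
\item For each vertex $v$ there is a vertex $s$ such that $I(s)\subseteq I(v)$ and all cliques in $I(s)$ are good. In particular, every vertex lies in a good clique.
\item No edge of a bad clique lies on an induced~$C_4$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) Choose $s$ with $I(s)$ inclusion-minimal subject to $I(s)\subseteq I(v)$. Suppose that $s$ lies in a bad clique~$B$, and let $K\subseteq B$ be a minimal core with witnesses~$w_i$. As $B\in I(s)\setminus I(w_i)$, minimality gives $I(w_i)\not\subseteq I(s)$. Choose $Q_i\in I(w_i)\setminus I(s)$ for each~$i$. By Lemma~\ref{lem:meet} these cliques are a frame of $K$, contrary to Lemma~\ref{lem:core}(ii).

(ii) Let $uvv'u'$ be a hole with $u,v$ in a bad clique~$B$. By Lemma~\ref{lem:meet}, a maximal clique containing $u'$ and $v'$ contains a vertex $t$ of a core in~$B$. Then $t$ misses none of the four vertices, so it is the hub of a~$W_4$.
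\end{proof}

The last lemma of this section controls 3-rings. It implies that the sides, restricted to good cliques, form a weakly compatible split system in the sense of Bandelt and Dress~\cite{BD}.

\begin{lemma}\label{lem:center}
Suppose that four maximal cliques have the patterns $000$, $011$, $101$, $110$, or the patterns $111$, $100$, $010$, $001$, on three sides. Then the owners form a triangle, and one of the four cliques, called the \emph{center}, has one of the following properties.
\begin{enumerate}[(i)]
\item It contains all three owners, and they form a core.
\item It contains exactly two owners, and these form a core with every common neighbor of theirs that misses the third owner.
\end{enumerate}
The center is bad, and no maximal clique has the pattern opposite to that of the center.
\end{lemma}
\begin{proof}
The last sentence follows from the rest. In either case the center contains a core, which a clique with the opposite pattern would not meet; in case (ii), take for the common neighbor a vertex of the center. Now apply Lemma~\ref{lem:meet}.

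All four patterns occur on any two of the sides, so the owners $a,b,c$ form a triangle. The four traces on it are either its subsets of odd size or its subsets of even size. In the first case (i) holds. Consider the second case, let $Z$ be the clique with empty trace, and suppose that (ii) fails for the other three cliques. Then there is a common neighbor $x_c$ of $a$ and $b$ that misses $c$ and for which $\{a,b,x_c\}$ is not a core. There are corresponding vertices $x_a$ and~$x_b$. The cliques with traces $\{a,c\}$ and $\{b,c\}$ have traces $\{a\}$ and $\{b\}$ on $\{a,b,x_c\}$. Therefore
\begin{equation}\label{eq:cover}
\text{every maximal clique containing $x_c$ contains $a$ or $b$,}
\end{equation}
and symmetrically for $x_a$ and~$x_b$. Let $U=\{a,b,c,x_a,x_b,x_c\}$; it is disjoint from~$Z$. An edge among $x_a,x_b,x_c$ forms a $C_4$ with two owners, and if there is no such edge, then $U$ induces a sun.

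A vertex missing all of $a,b,c$ would miss all of $U$ by~\eqref{eq:cover}, giving $C_4^\star$ or sun$^\star$. So there is no such vertex. Next, suppose that some $x\in Z$ is adjacent to exactly two owners, say $b$ and~$c$. Then $\{x,b,c\}$ is a core, and Proposition~\ref{prop:single} gives $y\in Z$ missing $b$ and~$c$. So $y$ is adjacent to~$a$, and a maximal clique containing $y$ and $a$ is disjoint from this core, contrary to Lemma~\ref{lem:meet}.

Hence each vertex of $Z$ is adjacent to one or three owners. As every owner is missed by a vertex of $Z$, we may assume that $Z$ contains vertices $y_a$ and $y_b$ whose only neighbors among the owners are $a$ and $b$, respectively. By~\eqref{eq:cover}, $y_a$ misses $x_a$, $y_b$ misses $x_b$, and $y_a,y_b$ have no common neighbor in~$U$. By Proposition~\ref{prop:C4}, $U$ induces a sun.

If $y_ax_c$ is an edge, then $x_b$ needs a neighbor on the hole $y_ax_cby_b$, and this must be~$y_a$. Then $\{y_a,x_c,b,y_b,x_b,c\}$ induces $\theta(2,2,3)$. Thus $x_c$ misses $y_a$, and likewise~$y_b$. Only the pairs $y_ax_b$ and $y_bx_a$ are undecided. If both are edges, then the hole $y_ax_bcx_ay_b$ forms $C_5^\star$ with~$x_c$. If exactly one is, say $y_ax_b$, then the path $y_by_ax_bcx_a$ forms $\otimes(1,3)$ with $a$ and~$x_c$. If neither is, then $U\cup\{y_a,y_b\}$ induces a necklace with long vertices $a,b$, short vertex $c$, and $s=x_c$.
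\end{proof}

\section{Forbidden configurations}

We now exclude the two configurations of Theorem~\ref{thm:tucker}. For each, we first treat a version in which the relevant sides are disjoint, and then reduce to that version.

\begin{lemma}\label{lem:three}
For no vertex $m$ are there three pairwise disjoint sides each of which meets both $I(m)$ and~$O(m)$.
\end{lemma}
\begin{proof}
Choose such sides $T_1,T_2,T_3$, with owners $\ell_1,\ell_2,\ell_3$, so that the number $r$ of long sides is minimum, and list the long ones first. The owners are distinct from each other and from~$m$. Each $I(\ell_i)$ includes one of the three sides, so $\ell_i$ is adjacent to~$m$.

For $i>r$, choose a neighbor $x_i$ of $\ell_i$ that misses $m$; one exists in any clique of $T_i\cap O(m)$. For $i\le r$, choose vertices $x_i$ and $y_i$ that miss $\ell_i$, from cliques in $T_i\cap O(m)$ and $T_i\cap I(m)$, respectively. By the choice of $r$, neither $I(x_i)$ nor $I(y_i)$ can replace~$T_i$. Hence
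\[
I(x_i)\subseteq T_i\cap O(m)\quad\text{and}\quad I(y_i)\subseteq T_i\cap I(m)\qquad(i\le r).
\]
Also, a long owner $\ell_i$ lies in every clique of the other two sides. It follows that the chosen vertices are distinct and adjacent as in $Y_r$, with these possible exceptions: for $i>r$, the vertex $x_i$ may be adjacent to another $x_j$, be adjacent to another short $\ell_j$, or equal $x_j$ for another $j>r$.

\emph{Case $r=3$.} We have~$Y_3$.

\emph{Case $r=2$.} If $x_3$ is adjacent to neither or both of $x_1,x_2$, we have $Y_2$ or~$Y_2'$. If it is adjacent to $x_1$ only, say, then the path $y_1m\ell_3x_3x_1$ forms $\otimes(1,3)$ with $\ell_1$ and~$x_2$.

\emph{Case $r=1$.} Suppose that $\ell_2$ and $\ell_3$ have a common neighbor $x$ that misses~$m$. Then $x_1$ needs a neighbor on the hole $m\ell_2x\ell_3$, which must be $x$, and we obtain $W_4''$ with hub~$\ell_1$. So assume that they have none.

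If $x_2x_3$ is an edge, then $m\ell_2x_2x_3\ell_3$ is a hole. When $x_1$ has zero or one neighbor in $\{x_2,x_3\}$, we find $C_5^\star$ or~$W_5''$. When it has two, the chosen vertices other than $m$ induce sun$^\star$.

Now let $x_2$ miss~$x_3$. When $x_1$ is adjacent to neither, we have~$Y_1$. When it is adjacent to $x_2$ only, say, the path $y_1m\ell_2x_2x_1$ forms $\otimes(1,3)$ with $\ell_1$ and~$x_3$. When it is adjacent to both, the hole $\ell_1x_2x_1x_3$ forms $C_4^\star$ with~$y_1$.

\emph{Case $r=0$.} No vertex missing $m$ is adjacent to all three $\ell_i$, as $G$ is $K_{2,3}$-free. Suppose that such a vertex $x$ is adjacent to two, say $\ell_1$ and~$\ell_2$. We may assume that $x_3$ misses~$\ell_1$. According as $N(x_3)\cap\{x,\ell_2\}$ is $\emptyset$, $\{x\}$, $\{\ell_2\}$, or $\{x,\ell_2\}$, we find $C_4^\star$, $\theta(2,2,3)$, $\theta(1,3,3)$, or $\Pi(1,2,2)$. Otherwise the $x_i$ are distinct and only the pairs among them are undecided. Zero, one, two, or three edges there give $Y_0$, $C_5^\star$, $\theta(2,3,3)$, or $\Pi(2,2,2)$.
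\end{proof}

\begin{corollary}\label{cor:tripod}
The graph $G$ has no good tripod.
\end{corollary}
\begin{proof}
Consider a good tripod. By Lemma~\ref{lem:three}, we may assume that some maximal clique $P$ belongs to $T_1\cap T_2$. Let $M$ be the side of $m$ containing~$P$. On $(T_1,T_2,M)$, the clique $P$ has pattern $111$, and good cliques of the tripod have the patterns $100$, $010$, $001$, and $000$. By Lemma~\ref{lem:center}, $P$ is the center and $000$ cannot occur, a contradiction.
\end{proof}

The next lemma produces the necklaces. It corresponds to the analysis of holes in the flipped graph in~\cite{CK3}.

\begin{lemma}\label{lem:hole}
For every vertex $s$, the intersection graph of the sides disjoint from $I(s)$ is chordal.
\end{lemma}
\begin{proof}
Otherwise choose a hole $T_1\cdots T_k$ in this graph, of any length, with the fewest long sides. Let $v_i$ own $T_i$, and pick $Q_i\in T_i\cap T_{i+1}$; it belongs to no other~$T_j$. For each long $v_i$, choose $p_i\in Q_{i-1}$ and $q_i\in Q_i$ that miss~$v_i$. Take $q_i=p_{i+1}$ whenever $v_i,v_{i+1}$ are long and a vertex of $Q_i$ misses both. The sides $I(p_i)$ and $I(q_i)$ are subsets of $T_i$, and
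\begin{equation}\label{eq:clean}
I(p_i)\cap T_{i+1}=I(q_i)\cap T_{i-1}=I(p_i)\cap I(q_i)=\emptyset.
\end{equation}
Indeed, if the first or second set is nonempty, we can replace $T_i$ by $I(p_i)$ or $I(q_i)$. If only the third is, we can replace $T_i$ by both. Either way we get a hole with fewer long sides.

For short $v_i$ put $p_i=q_i=v_i$. For every $i$, the vertices $q_i$ and $p_{i+1}$ lie in $Q_i$, so they are adjacent or equal. They can be equal only if $v_i$ and $v_{i+1}$ are both long, because neither of $T_i,T_{i+1}$ includes the other. By~\eqref{eq:clean} and the disjointness of nonconsecutive sides, there are no further edges or coincidences among the $p_j$ and~$q_j$. All of these vertices miss~$s$.

A long vertex $v_i$ lies in every clique of $I(s)$, so it is adjacent to $s$ and to the other long vertices. It also lies in $Q_j$ for $j\ne i-1,i$. Finally, if $v_{i+1}$ is long and $p_{i+1}\ne q_i$, then $v_i$ is adjacent to $p_{i+1}$ by our choice, and symmetrically for~$q_{i-1}$. So the only chosen vertices that $v_i$ misses are $p_i$ and~$q_i$.

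If some $v_i$ is short, we have a necklace. Otherwise the $v_i$ form a core with frame $Q_1,\dots,Q_k$, and $s$ violates Lemma~\ref{lem:core}(ii).
\end{proof}

Rings of length four need a separate argument.

\begin{lemma}\label{lem:four}
In a good 4-ring, $T_1\cap T_3=T_2\cap T_4=\emptyset$.
\end{lemma}
\begin{proof}
The cliques $Q_1,Q_2,Q_3,Q_4,Z$ have the patterns $1100$, $0110$, $0011$, $1001$, $0000$. Consecutive owners are adjacent, since all four patterns occur on their two sides. We first show that
\begin{equation}\label{eq:1111}
\text{no maximal clique has pattern $1111$.}
\end{equation}
Otherwise the owners form a clique $K$, and the traces of our six cliques on $K$ are three complementary pairs of sets whose sizes have the same parity. If the sizes are odd, three of the traces are singletons. These three vertices form a core, and the fourth violates Lemma~\ref{lem:core}(ii). If the sizes are even, two of the pairs consist of two-element sets, and they give a frame of~$K$. The third pair violates Lemma~\ref{lem:meet} if it is $\{\emptyset,K\}$, and Lemma~\ref{lem:core}(iii) otherwise.

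Next, in any 4-ring,
\begin{equation}\label{eq:short}
\text{if $v_1$ and $v_3$ are short and adjacent, then $v_2$ and $v_4$ are short.}
\end{equation}
Suppose that $v_2$ is long. The four owners form a clique, because $v_2$ and $v_4$ lie together in $Q_3$ or in~$Z$. If $v_4$ is short, then $\{v_1,v_2,v_3\}$ is a core with a frame consisting of $Q_1,Z,Q_2$, and $v_4$ violates Lemma~\ref{lem:core}(ii). If $v_4$ is long, then the traces of the $Q_i$ are the four consecutive pairs of owners, and $Z$ violates Lemma~\ref{lem:core}(iii).

By symmetry, it remains to derive a contradiction from $T_1\cap T_3\ne\emptyset$. On $(T_1,T_2,T_3)$, the good cliques $Q_1,Q_2,Z$ have patterns $110,011,000$. So any clique in $(T_1\cap T_3)\setminus T_2$ is a center in the sense of Lemma~\ref{lem:center}. The same holds with $T_4$ in place of~$T_2$.

Suppose that $v_1$ and $v_3$ are short, and thus adjacent. By~\eqref{eq:short} all owners are short, and by~\eqref{eq:1111} $v_4$ misses~$v_2$. A maximal clique containing $v_1,v_3,v_4$ is then a center for $(T_1,T_2,T_3)$, so $\{v_1,v_3,v_4\}$ is a core. It is disjoint from $Z$, contrary to Lemma~\ref{lem:meet}.

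So we may assume that $v_3$ is long. Take $P\in T_1\cap T_3$ and a vertex $x\in P$ that misses~$v_3$. By~\eqref{eq:1111} and symmetry, assume that $P\notin T_2$. Being a center without $v_3$, the clique $P$ contains $v_1$ and~$v_2$. Hence $v_1$ is short, $v_2$ is long, and $\{x,v_1,v_2\}$ is a core. Lemma~\ref{lem:meet} gives $x\in Q_2$, and thus $Q_2,Q_1,Z$ make up a frame of this core.

If $v_4$ is short, then $P\in T_4$, since otherwise the preceding argument would make $v_4$ long. Then $v_4\in P$, but $v_4$ lies in none of $Q_2,Q_1,Z$, contrary to Lemma~\ref{lem:core}(ii). If $v_4$ is long, then $x,v_4\in Q_2$, so $\{x,v_1,v_4\}$ is a triangle. A maximal clique containing it belongs to $(T_1\cap T_3)\setminus T_4$, and the preceding argument applied to this clique gives $x\in Q_3$. Now $T_1,T_2,I(x),T_4$ are the sides of a 4-ring that violates~\eqref{eq:short}.
\end{proof}

\begin{lemma}\label{lem:ring}
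The graph $G$ has no good ring.
\end{lemma}
\begin{proof}
Choose a good $k$-ring with $k$ minimum and, subject to that, with the most long sides. By Lemma~\ref{lem:center}, $k\ge4$. We claim that
\begin{equation}\label{eq:chordless}
\text{no good clique belongs to two nonconsecutive sides of the ring.}
\end{equation}
For $k=4$ this is Lemma~\ref{lem:four}. For $k\ge5$, such a clique belongs to all the sides by Proposition~\ref{prop:shortcut}. It then has pattern $111$ on $(T_1,T_3,T_4)$, where $Q_1,Q_2,Q_4$ have patterns $100,010,001$. All four cliques are good, contrary to Lemma~\ref{lem:center}.

Since $Z$ is good, some owner $v_i$ is short. Choose $y\in Z$ that misses~$v_i$. Then $y$ lies in neither $Q_{i-1}$ nor~$Q_i$. Suppose that it lies in some $Q_j$, and take a maximal run $Q_{a+1},\dots,Q_{b-1}$ of such cliques. The sides $T_{a+1},\dots,T_b,O(y)$ form a good ring with $Q_a,\dots,Q_b$ and~$Z$. By the choice of $k$ this ring uses all of $Q_1,\dots,Q_k$, so it arises by replacing $T_i$ with~$O(y)$. But then it has more long sides. Thus $y$ lies in no~$Q_j$. By~\eqref{eq:chordless}, any good clique of $T_j\cap T_{j+1}$ may serve as $Q_j$, so $y$ lies in no such clique either.

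Suppose that a good clique $P$ containing $y$ belongs to some~$T_j$. By the above it belongs to no other side of the ring. Then the vertex $v_j$ and the sides $T_{j-1}$, $T_{j+1}$, $I(y)$ form a good tripod with the pairs $\{Q_{j-2},Q_{j-1}\}$, $\{Q_j,Q_{j+1}\}$, $\{P,Z\}$. This contradicts Corollary~\ref{cor:tripod}. Applying Corollary~\ref{cor:bad}(i) to $y$, we therefore get a vertex $s$ with $I(s)$ disjoint from all~$T_j$.

By Lemma~\ref{lem:hole} the intersection graph of $T_1,\dots,T_k$ is chordal, and so $k\ge5$ by Lemma~\ref{lem:four}. Use chords to divide the cycle $T_1\cdots T_k$ into $k-2$ triangles. Since $2(k-2)>k$, some triangle uses at most one edge of the cycle. On the three sides at its corners, the patterns $100,010,001$ all occur among the good cliques $Q_j$, and $Z$ has pattern~$000$. If a maximal clique has pattern $111$, then it is a center whose opposite pattern occurs. Otherwise, as the three sides intersect pairwise, there are cliques with patterns $110,101,011$. Since $Z$ is good, one of them is a center, and again its opposite pattern occurs. Both cases contradict Lemma~\ref{lem:center}.
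\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:helly}}

By Corollary~\ref{cor:tripod} and Lemma~\ref{lem:ring}, Theorem~\ref{thm:tucker} applies. Place the good cliques as points on a circle in the order it provides. Every vertex $v$ lies in a good clique by Corollary~\ref{cor:bad}(i). Let $A(v)$ be the closed arc from the first to the last good clique containing $v$, or the whole circle if all of them contain~$v$. Two of these arcs intersect exactly when their vertices share a good clique. Call an edge \emph{lost} if no good clique contains it. The arcs represent $G$ without its lost edges, and we show that these can be restored locally.

\begin{lemma}\label{lem:abut}
If $uv$ is a lost edge, then there are two consecutive good cliques, one containing $u$ and the other~$v$.
\end{lemma}
\begin{proof}
Let $B$ be a maximal clique containing $u$ and~$v$. It is bad, so it contains a minimal core $K=\{v_1,\dots,v_k\}$ with witnesses~$w_i$. For $x\in K\cup\{u,v\}$, let $\Gamma(x)$ be the closed arc from the first to the last good clique \emph{not} containing~$x$. Such a clique exists, because $x$ misses a witness or is an end of a lost edge. Write $\Gamma_i=\Gamma(v_i)$.

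Recall the shape of an inclusion-minimal cover of the circle by at least three closed arcs. The arcs are cyclically ordered, each has one end in its predecessor and the other in its successor, and no point lies in three of them. If the arcs have the form $\Gamma(x)$ with $x\in B$, then their vertices form a core, and choosing a good clique in each overlap gives a frame.

A good clique containing $w_i$ lies in $\Gamma_i\cap\Gamma_{i+1}$. By Lemma~\ref{lem:meet}, nonconsecutive arcs $\Gamma_i$ are disjoint and no three have a common point. Intervals of a line cannot intersect in this way, so $\Gamma_1,\dots,\Gamma_k$ cover the circle. Being connected, $\Gamma_i$ is not the union of its two disjoint closed overlaps. So the cover is minimal, and the points covered by $\Gamma_i$ alone form a nonempty open arc~$D_i$.

Suppose that the lemma fails. For $x\in\{u,v\}$, let $J(x)$ be the closure of the complement of~$\Gamma(x)$. It is the arc $A(x)$ prolonged at each end to the next good clique. By our supposition, $J(u)$ is disjoint from $A(v)$, $J(v)$ is disjoint from $A(u)$, and $J(u),J(v)$ have disjoint interiors. At most two of the disjoint open arcs $D_i$ can meet both $J(u)$ and~$J(v)$. As $k\ge3$, we may assume that $J(u)$ is disjoint from some~$D_j$. Then $\Gamma(u)$ and the arcs $\Gamma_i$ with $i\ne j$ cover the circle. Take a minimal subcover. It includes $\Gamma(u)$, which is needed to cover~$D_j$.

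If the subcover has at least three arcs, it gives a core in~$B$. Choose its frame so as to include both ends of~$\Gamma(u)$. The whole frame then lies in $J(u)$, so none of its cliques contains~$v$. This contradicts Lemma~\ref{lem:core}(ii).

Otherwise $J(u)\subseteq\Gamma_i$ for some $i$, and $A(u)$ lies in the interior of~$\Gamma_i$. Choose a frame of $K$ consisting of good cliques and including both ends of~$\Gamma_i$. None of its cliques contains $u$, which again contradicts Lemma~\ref{lem:core}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is part of Proposition~\ref{prop:minimal}. For sufficiency we extend the arcs~$A(v)$. Let $P,P'$ be consecutive good cliques. Identify the segment from $P$ to $P'$ with $[0,n]$, where $n=|V(G)|$. For $x\in P\setminus P'$, let $d(x)$ be the number of its neighbors in $P'\setminus P$, and add $[0,d(x)]$ to~$A(x)$. For each $y\in P'\setminus P$ that has a lost edge to $P\setminus P'$, add $[e(y),n]$ to $A(y)$, where
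\[
e(y)=\min\{d(x): x\in P\setminus P'\text{ and $xy$ is a lost edge}\}.
\]
Do this in every segment. By Lemma~\ref{lem:abut}, all lost edges are now represented.

It remains to show that no nonadjacent vertices have acquired intersecting arcs. In the segment above, such a pair must consist of some $x'\in P\setminus P'$ and $y\in P'\setminus P$ with $d(x')\ge e(y)$. Let $xy$ be a lost edge with $d(x)=e(y)$. Since $y$ is adjacent to $x$ but not to $x'$, and $d(x')\ge d(x)$, some $y'\in P'\setminus P$ is adjacent to $x'$ but not to~$x$. Then the lost edge $xy$ lies on the hole $xyy'x'$, contrary to Corollary~\ref{cor:bad}(ii).
\end{proof}

For the Helly case we quote Safe's results on obstacles. His graph $G_3$ is our $\Pi(1,2,2)$.

\begin{theorem}[\cite{SafeE}]\label{thm:safe}
Every obstacle contains an essential obstacle or one of $C_4^\star$, $K_{2,3}$, $\theta(1,3,3)$, $\Pi(1,2,2)$, $\overline{C_6}$, and $\overline{C_5+K_2}$. These six graphs and all essential obstacles are minimal forbidden induced subgraphs of Helly circular-arc graphs.
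\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:helly}]
The listed graphs are minimal forbidden induced subgraphs by Proposition~\ref{prop:minimal} and Theorem~\ref{thm:safe}. Let $G$ contain none of them. By Theorem~\ref{thm:safe}, $G$ has no core, and so it is tame. It contains no $\overline{S_k}$, hence no $\overline{S_k^+}$ and no graph in~$\F_2$. Thus the standing assumption of Section~\ref{sec:pre} holds. All maximal cliques are good, so the arcs $A(v)$ defined at the start of this section are a Helly circular-arc model of~$G$.
\end{proof}

\appendix
\section{Appendix: Proof of Proposition~\ref{prop:minimal}}

For $\overline{S_k^+}$ and the eight chordal small graphs, the assertions are in~\cite{CDK,CK3}. We treat the other small graphs and then all necklaces.

\subsection{The nonchordal small graphs}

In each of the four graphs $\theta(a,b,c)$ and the two graphs $\Pi(a,b,c)$, some vertex $m$ has three pairwise nonadjacent neighbors, each with a neighbor that misses~$m$. In a model, their three disjoint arcs would each contain an end of $A(m)$, which is impossible.

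Both $\overline{C_6}$ and the sun with a handle have a triangle in which each vertex has a neighbor missing the other two. The arcs of such a triangle cover the circle, because among three pairwise intersecting intervals one lies in the union of the others. But both graphs also have an edge outside the triangle whose ends have no common neighbor in it.

In a model of $W_k''$ the rim covers the circle. Removing the arcs of the two pendant vertices leaves two parts, each containing the arc of a rim vertex. The arc of the hub cannot meet both parts.

These ten graphs have at most eight vertices each, and the assertions about deleting one vertex are checked by inspection.

\subsection{The necklaces}

Let $G$ be a necklace and $\Lambda$ its set of long vertices. For short $v_i$ put $p_i=q_i=v_i$, so that $q_i$ and $p_{i+1}$ are always adjacent or equal.

\emph{The graph $G$ is not a circular-arc graph.} If $k=3$, let $v_3$ be the short vertex. In any model, a point of $A(q_1)\cap A(p_2)$ lies in no arc of the sun $G-\{q_1,p_2\}$. But the sun is not an interval graph.

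Let $k\ge4$, and suppose that $G$ has a model. No vertex of $G$ is universal, and no two have the same closed neighborhood. So $G$ has a \emph{normalized} model (see~\cite{Hsu} and \cite[Section~2]{CK2}), in which the following hold for every edge $uv$. If $N[u]\subseteq N[v]$, then $A(u)\subseteq A(v)$. If $N(u)\cup N(v)=V(G)$ and $uv$ is on no induced $C_4$, then $A(u)\cup A(v)$ is the circle.

Let $R_i$ be $A(v_i)$ if $v_i$ is short, and its complement if $v_i$ is long. As $A(q_i)\subseteq R_i$ and $A(p_{i+1})\subseteq R_{i+1}$, consecutive arcs $R_i$ intersect. Nonconsecutive ones are disjoint. This is clear for two short vertices, follows from the first property for a short and a long vertex, and from the second for two long vertices. The $R_i$ thus represent a hole and cover the circle. However, $s$ misses the short vertices, and $N[s]\subseteq N[v]$ for all $v\in\Lambda$. So $A(s)$ meets no $R_i$, a contradiction.

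\emph{Each $G-x$ is a Helly circular-arc graph.} It suffices to give a cyclic sequence of cliques of $G-x$, with repetitions allowed, that includes all maximal cliques and in which each vertex occurs consecutively. Let $H=G-(\Lambda\cup\{s\})$. For a clique $X$ of $H$, let $[X]$ be $X$ together with the long vertices adjacent to all of~$X$. Let $M_i$ be $\Lambda\cup\{v_i\}$ for short $v_i$ and $\Lambda\setminus\{v_i\}$ for long~$v_i$. Consider the cyclic sequence
\[
\dots,\ M_i,\ [q_i],\ [q_i,p_{i+1}],\ [p_{i+1}],\ M_{i+1},\ \dots
\]
Every clique of $G$ is included in one of its terms or in $Z=\Lambda\cup\{s\}$. Each vertex of $H$ occurs consecutively. A long vertex $v_i$ is absent exactly from $M_i$ and the terms containing $p_i$ or $q_i$, and these terms are consecutive too.

If $x=s$, use the sequence as it stands; note that $\Lambda\subseteq M_i$ for a short~$v_i$. If $x=v_i$, replace $M_i$ by $Z$ and delete $x$ from all terms. If $x\in\{p_i,q_i\}$ for a long $v_i$, replace every term containing $x$ by~$Z$. In this last case each replaced term, without $x$, is included in a term that remains or in~$Z$. Moreover, the replacement only shortens at one end the run of terms containing a vertex of $H-x$, or the run of terms omitting a long vertex. So in every case the resulting sequence is as required.\qed

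\begin{thebibliography}{99}\small

\bibitem{BD} H.-J. Bandelt and A. W. M. Dress. A canonical decomposition theory for metrics on a finite set. \emph{Adv. Math.} 92 (1992), 47--105.

\bibitem{BDGS} F. Bonomo, G. Dur\'an, L. N. Grippo, and M. D. Safe. Partial characterizations of circular-arc graphs. \emph{J. Graph Theory} 61 (2009), 289--306.

\bibitem{CDK} Y. Cao, J. Derbisz, and T. Krawczyk. Characterization of chordal circular-arc graphs: I. Split graphs. arXiv:2403.01947.

\bibitem{CGS} Y. Cao, L. N. Grippo, and M. D. Safe. Forbidden induced subgraphs of normal Helly circular-arc graphs: Characterization and detection. \emph{Discrete Appl. Math.} 216 (2017), 67--83.

\bibitem{CK2} Y. Cao and T. Krawczyk. Characterization of circular-arc graphs: II. McConnell flipping. arXiv:2408.10892.

\bibitem{CK3} Y. Cao and T. Krawczyk. Characterization of circular-arc graphs: III. Chordal graphs. arXiv:2409.02733.

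\bibitem{FHS1} M. Francis, P. Hell, and J. Stacho. Obstructions to chordal circular-arc graphs of small independence number. arXiv:1210.5701.

\bibitem{FHS2} M. Francis, P. Hell, and J. Stacho. Forbidden structure characterization of circular-arc graphs and a certifying recognition algorithm. arXiv:1408.2639.

\bibitem{Gavril} F. Gavril. Algorithms on circular-arc graphs. \emph{Networks} 4 (1974), 357--369.

\bibitem{Hsu} W.-L. Hsu. $O(m\cdot n)$ algorithms for the recognition and isomorphism problems on circular-arc graphs. \emph{SIAM J. Comput.} 24 (1995), 411--439.

\bibitem{Joeris} B. L. Joeris, M. C. Lin, R. M. McConnell, J. P. Spinrad, and J. L. Szwarcfiter. Linear-time recognition of Helly circular-arc models and graphs. \emph{Algorithmica} 59 (2011), 215--239.

\bibitem{Klee} V. Klee. What are the intersection graphs of arcs in a circle? \emph{Amer. Math. Monthly} 76 (1969), 810--813.

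\bibitem{LB} C. G. Lekkerkerker and J. C. Boland. Representation of a finite graph by a set of intervals on the real line. \emph{Fund. Math.} 51 (1962), 45--64.

\bibitem{LM} N. Lindzey and R. M. McConnell. Linear-time algorithms for finding Tucker submatrices and Lekkerkerker--Boland subgraphs. \emph{SIAM J. Discrete Math.} 30 (2016), 43--69.

\bibitem{McConnell} R. M. McConnell. Linear-time recognition of circular-arc graphs. \emph{Algorithmica} 37 (2003), 93--147.

\bibitem{SafeC} M. D. Safe. Characterization and linear-time detection of minimal obstructions to concave-round graphs and the circular-ones property. arXiv:1611.02216.

\bibitem{SafeE} M. D. Safe. Essential obstacles to Helly circular-arc graphs. arXiv:1612.01513.

\bibitem{TM} W. T. Trotter and J. I. Moore. Characterization problems for graphs, partially ordered sets, lattices, and families of sets. \emph{Discrete Math.} 16 (1976), 361--381.

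\bibitem{Tucker71} A. Tucker. Matrix characterizations of circular-arc graphs. \emph{Pacific J. Math.} 39 (1971), 535--545.

\bibitem{Tucker72} A. Tucker. A structure theorem for the consecutive 1's property. \emph{J. Combin. Theory Ser. B} 12 (1972), 153--162.

\end{thebibliography}
\end{document}
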